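\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
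\newcommand{\im}{\operatorname{Im}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\sc Higher-rank Killing tensors\\ of vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article answers the question of whether a four-dimensional Lorentzian solution of the vacuum Einstein equations can carry an irreducible Killing tensor of rank higher than two. The examples come from conformal Bargmann structures and their Poincar\'e metrics. For every $k\geq3$ we exhibit a geodesically complete Ricci-flat metric on $\bbR^4$ with an irreducible Killing tensor of rank $k$. We then show that the algebra of Killing tensors of a certain homogeneous gravitational wave is not finitely generated, so that infinitely many ranks occur on a single vacuum spacetime. For a negative cosmological constant, we obtain a four-dimensional Einstein metric whose geodesic flow is integrable by means of a Killing tensor of rank four, functionally independent of all those of lower rank.
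\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{IntroSection}

``Hidden symmetries'' entered general relativity with Carter's discovery \cite{Car} of a fourth constant of the motion for the geodesics of the Kerr metric, which Walker and Penrose \cite{WP} traced back to a Killing tensor of rank two. Killing tensors of higher rank can always be manufactured by taking products. Those which do not arise in this way are called \textit{irreducible}, and it has been a long-standing problem to decide whether a vacuum spacetime can possess one of rank three or more.

Gibbons, Houri, Kubiz\v n\'ak and Warnick \cite{GHKW} obtained Lorentz metrics with irreducible Killing tensors of ranks three and four from the Eisenhart lift of integrable tops, and Galajinsky \cite{Gal} reached arbitrary rank, in growing dimension, with the Calogero model. These metrics do not solve the vacuum equations. Cariglia and Galajinsky \cite{CG}, who drew attention to the lack of vacuum examples, found Ricci-flat metrics with Killing tensors of ranks three and four, but in signature $(2,q)$ with $q=2,3,4$. For four-dimensional Lorentzian vacuum metrics there are non-existence theorems in special families \cite{KM,Vol}, and examples of rank two, notably among plane waves \cite{KT}. We know of no earlier example of higher rank, with or without a cosmological constant. Nor do we know of an earlier metric whose Killing tensors were shown not to form a finitely generated algebra.

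We attack this problem with the idea on which Duval and Lazzarini \cite{DL} based their Schr\"odinger manifolds. A non-relativistic system is encoded in a whole \textit{conformal class} of Bargmann metrics, which share a null vector field representing the mass; this class is, in turn, the conformal infinity of a Poincar\'e metric to which the null vector field extends. One thus has two ways of imposing Einstein's equations on a mechanical system: choosing the representative of the class, or passing to the bulk. Both turn out to produce hidden symmetries.

Our main result, Theorem \ref{mainThm}, concerns the Ricci-flat metric
\begin{equation}
\rg=dx_1^2+dx_2^2+2\,dt\,ds+\kappa\,\re\!\left[t^{-2-2i\nu}(x_1+ix_2)^2\right]dt^2
\label{Lukash}
\end{equation}
on the half-space $t>0$ of $\bbR^4$, with $\nu=\sqrt{91}/24$ and $\kappa=5\sqrt{133}/144$. It states that the Killing tensors of (\ref{Lukash}) form an algebra which is \textit{not finitely generated}. This one spacetime therefore has irreducible Killing tensors of arbitrarily high rank. We also prove (Theorem \ref{rankThm}) that \textit{every} rank $k\geq3$ occurs on some geodesically complete vacuum spacetime of dimension four.

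These Ricci-flat examples are irreducible in the usual, polynomial, sense of Definition \ref{IrrDef}. They are nevertheless rational functions of Killing tensors of ranks one and two, with a power of the mass as denominator. With a negative cosmological constant we get more. Theorem \ref{PoincareThm} provides a four-dimensional Einstein metric with exactly two independent Killing vectors, like the Kerr metric, and a Killing tensor of rank four which is not even a function of those of lower rank.

Here is the plan of the paper.

Section \ref{BargSection} fixes the terminology, and describes the Einstein metrics attached to a conformal Bargmann structure.

Section \ref{PoincareSection} deals with the Poincar\'e metric of a particle in a cubic potential, whose geodesics reduce to an integrable H\'enon-Heiles system.

In Section \ref{WaveSection} the Killing tensors of an arbitrary plane wave are described in terms of divisibility by the mass. This description is applied in Section \ref{RankSection} to the vacuum representatives of resonant oscillators.

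Section \ref{HomSection} is devoted to the metric (\ref{Lukash}), and Section \ref{ConclusionSection} lists the questions that are left open.

\section{Killing tensors and conformal Bargmann structures}\label{BargSection}

\subsection{The algebra of Killing tensors}

Let $(M,\rg)$ be a connected pseudo-Riemannian manifold. We view symmetric contravariant tensors as functions on $T^*M$, polynomial in the momenta, and write $H$ for the function defined by $\rg^{-1}$. The geodesic flow is the Hamiltonian flow of $\half H$. A \textit{Killing tensor} of rank $k$ is a first integral of this flow which is a homogeneous polynomial of degree $k$ in the momenta, with smooth coefficients. These tensors span a graded algebra $\cK=\bigoplus_{k\geq0}\cK_k$.

\begin{defi}\label{IrrDef}
A Killing tensor of rank $k\geq3$ is ``irreducible'' if it is not a polynomial, with constant coefficients, in Killing tensors of rank less than $k$.
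\end{defi}

Two classical facts will be used; see \cite{Tho,Wol}.
\begin{itemize}
\item[(K1)] Each $\cK_k$ is finite-dimensional, and its elements are real-analytic if $\rg$ is.
\item[(K2)] Every Killing tensor of Euclidean or hyperbolic space is a polynomial in Killing vectors. In the Euclidean case, the Cartesian components of a Killing tensor of rank $k$ are thus polynomials of degree at most $k$.
\end{itemize}

\subsection{Einstein metrics attached to a conformal Bargmann structure}

A \textit{Bargmann structure} \cite{Eis,DBKP,DGH} involves a Lorentz metric $\rg$ together with a parallel null vector field $\xi$. We only need those of the form
\begin{equation}
\rg=\sum_{i=1}^d dx_i^2+2\,dt\,ds-2V(x,t)\,dt^2
\qquad\&\qquad
\xi=\frac{\partial}{\partial s},
\label{Bargmann}
\end{equation}
for which $\Ric(\rg)=(\Delta_xV)\,dt^2$. Their geodesics project onto the Newtonian motions in the potential $V$, and the momentum $m=p_s$ is the \textit{mass}. Following \cite{DL}, the \textit{conformal Bargmann structure} of (\ref{Bargmann}) is the class of the metrics $\Omega(t)^2\rg$, the vector field $\xi$ being kept fixed.

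Such a rescaling replaces $H$ by $\Omega^{-2}H$, and
$$
\{K,\Omega^{-2}H\}=\Omega^{-2}\{K,H\}+H\{K,\Omega^{-2}\}.
$$
Hence a Killing tensor $K$ which does not involve $p_t$ is shared by all metrics of the class. The Ricci tensor, on the contrary, changes by a multiple of $dt^2$ that depends on $t$ only. This leaves room for a Ricci-flat representative whenever $\Delta_xV$ is a function of time, a freedom to be exploited in Section \ref{RankSection}.

The second construction is that of a Poincar\'e metric \cite{FG} admitting $\xi$ as a null Killing vector field, as in \cite{DL}. For $d=1$, consider on $r>0$ the Siklos metric
\begin{equation}
\rg^+=\frac{1}{r^2}\left[dr^2+dx^2+2\,dt\,ds-2V(x,r)\,dt^2\right].
\label{Siklos}
\end{equation}
Its conformal infinity is the Bargmann structure of the potential $V(x,0)$, and one has \cite{Sik,Pod}
\begin{equation}
\Ric(\rg^+)+3\rg^+=\Big(V_{xx}+V_{rr}-\frac{2}{r}V_r\Big)dt^2.
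\label{SiklosEq}
\end{equation}

\section{A Poincar\'e metric with a quartic constant of the motion}\label{PoincareSection}

\subsection{Poincar\'e metric of a cubic potential}

The Fefferman-Graham expansion of the boundary potential $x^3/3-x$ stops at order $r^2$. Indeed, the right-hand side of (\ref{SiklosEq}) vanishes for
\begin{equation}
\boxed{\;V=\frac{x^3}{3}-x+xr^2\;}
\label{cubicV}
\end{equation}
and we keep this potential throughout the section. We then have
$$
H=r^2\left(p_x^2+p_r^2+2mp_t+2m^2V\right).
$$
Denote by a prime the derivative along the geodesic flow, divided by $r^2$. The functions $m,p_t,H$ are constant, while $t'=m$, $s'=p_t+2mV$, and
\begin{equation}
x'=p_x,\quad r'=p_r,\quad p_x'=-m^2(x^2+r^2-1),\quad p_r'=-2m^2xr-\frac{H}{r^3}.
\label{HH}
\end{equation}
This is a H\'enon-Heiles system with an inverse-square term. Einstein's equations have fixed the ratio of the two cubic terms in (\ref{cubicV}), and the value they select is that of the integrable ``Sawada-Kotera'' case. The quartic integral of that case is known \cite{Hie,For,VMC}; what matters here is that it lifts to a homogeneous polynomial.

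\begin{pro}\label{quarticPro}
Put $S=p_xp_r+m^2r\left(x^2-1+r^2/3\right)$. Then
\begin{equation}
\boxed{\;K=S^2-H\Big(\frac{p_x^2}{r^2}+\frac43m^2x\Big)\;}
\label{quartic}
\end{equation}
is a Killing tensor of rank four. The functions $m,p_t,H,K$ are in involution, and functionally independent.
\end{pro}

\begin{proof}
Equations (\ref{HH}) give $S'=-Hp_x/r^3$, and
$$
\Big(\frac{p_x^2}{r^2}\Big)'=-\frac{2p_x^2p_r}{r^3}-2m^2p_x\Big(1+\frac{x^2-1}{r^2}\Big)=-\frac{2p_xS}{r^3}-\frac43m^2p_x.
$$
Hence $K'=0$. The four functions do not depend on $t,s$, so they commute. At $m=p_t=0$ we find $H=r^2(p_x^2+p_r^2)$ and $K=-p_x^4$, which proves their independence.
\end{proof}

\subsection{A family of stable equilibria}

A Killing tensor is determined by its restriction to $m=1$. On this hypersurface we use the coordinates $t,s,H$ and $z=(x,r,p_x,p_r)$. For each value of $H$, the point $z$ moves according to the Hamiltonian
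$$
E=-p_t=\half(p_x^2+p_r^2)+U_H,\qquad U_H=V-\frac{H}{2r^2}.
$$
For $1/\sqrt5<a<1$, the point $z_a=(a,\sqrt{1-a^2},0,0)$ is an equilibrium, the corresponding values of $H$, $E$ and $s'=2V-E$ being
\begin{equation}
H_a=-2a(1-a^2)^2,\qquad E_a=a-\frac53a^3,\qquad s'_a=\frac{a^3}{3}-a.
\label{equilibria}
\end{equation}
Note that $H_a\neq0$ and $dH_a/da\neq0$. The Hessian of $U_{H_a}$ at this point has diagonal entries $2a$, $8a$ and off-diagonal entry $2\sqrt{1-a^2}$. The frequencies of the small oscillations are therefore given by
$$
\omega_\pm^2=5a\pm\sqrt{4+5a^2}>0.
$$

\begin{lem}\label{freqLem}
The functions $1,s'_a,\omega_+,\omega_-$ of $a$ are linearly independent over $\bbC$. In particular, $\omega_+/\omega_-$ is not constant.
\end{lem}

\begin{proof}
The first three are analytic on $a>0$, whereas the derivative of $\omega_-$ is unbounded at $1/\sqrt5$. So $\omega_-$ cannot enter a linear relation. The first three grow like $1$, $a^3$ and $\sqrt a$ as $a\to\infty$, and are thus independent.
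\end{proof}

\subsection{Killing tensors of rank at most three}

Call a tensor \textit{invariant} if it does not depend on $t$ and $s$.

\begin{lem}\label{invLem}
An invariant Killing tensor $T$ of rank at most three is a polynomial in $m,p_t,H$.
\end{lem}

\begin{proof}
Multiplying by a power of $m$, we may assume that $T$ has rank three. This is harmless because $p_t$ and $H$ are independent on $m=0$.

The system (\ref{HH}) is reversible, so the part of $T$ which is odd in $(p_x,p_r)$ is also conserved. Suppose that this part does not vanish identically for $m=1$ and $H=H_a$, with $\omega_+/\omega_-$ irrational. The lowest term of its Taylor series at $z_a$ is an integral of the linearized flow, hence a polynomial in the energies of the two normal modes. It is then even in $(p_x,p_r)$, which is absurd. Such values of $a$ are dense by Lemma \ref{freqLem}, so the odd part vanishes by analyticity.

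We may thus write $T=mT_1+p_tT_2+T_3$, where $T_1,T_2$ are quadratic forms in $(p_x,p_r)$ and $T_3$ is a cubic form in $(m,p_t)$, all with coefficients depending on $(x,r)$. The terms of $\{T,H\}$ that are cubic in $(p_x,p_r)$ show that $T_1,T_2$ are Killing tensors of the hyperbolic half-plane. Put $\zeta=x+ir$ and $\Pi=p_x+ip_r$. The Killing vectors of the half-plane are the functions $\re(v(\zeta)\overline\Pi)$, where $v$ is a real polynomial of degree at most two. By (K2), the trace-free part of $T_j$ is $2\re(R_j(\zeta)\overline\Pi{}^2)$ for some polynomial $R_j$ with \textit{real} coefficients.

Consider the level set $m=1$, $H=0$, $p_t=-E$. There $|\Pi|^2=W$ with $W=2(E-V)$, and $\zeta'=\Pi$, $\overline\Pi{}'=W_\zeta$. Moreover $T=2\re(R\,\overline\Pi{}^2)+f$, where $R=R_1-ER_2$ and $f$ is a real function of $(x,r)$. Where $W>0$, the equation $T'=0$ reads $f_{\bar\zeta}=-R_\zeta W-2RW_\zeta$. Since $f_{\zeta\bar\zeta}$ is real, we obtain Darboux's condition that
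$$
\cD_RW=R_{\zeta\zeta}W+3R_\zeta W_\zeta+2RW_{\zeta\zeta}
$$
be real. At a given point this holds for all large $E$, hence identically in $E$. The terms of degree $0$ and $1$ in $E$ give
\begin{equation}
\im\,\cD_{R_1}V=0
\qquad\&\qquad
\im\left((R_1)_{\zeta\zeta}+\cD_{R_2}V\right)=0.
\label{Darboux}
\end{equation}
The cubic part of $12V$ is $-\zeta^3+3\zeta^2\bar\zeta+3\zeta\bar\zeta^2-\bar\zeta^3$, and
$$
\cD_{\zeta^n}(\zeta^j\bar\zeta^k)=(2j+n)(j+n-1)\,\zeta^{j+n-2}\bar\zeta^k.
$$
If $R$ is monic of degree $n$, the coefficient of $\zeta^{n+1}$ in $12\cD_RV$ is therefore $-(n+2)(n+6)$. That of $\bar\zeta^{n+1}$ is $12$, $9$, $-2$ for $n=0,1,2$, and $0$ for $n\geq3$. The two never agree, so $\cD_RV$ is not real for any nonzero real polynomial $R$. Equations (\ref{Darboux}) now force $R_1=0$, and then $R_2=0$.

The Killing tensors $T_1,T_2$ are thus pure traces, hence constant multiples of $r^2|\Pi|^2$. After subtracting from $T$ a combination of $mH$ and $p_tH$, we are left with a conserved cubic form in $(m,p_t)$, whose coefficients must be constant.
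\end{proof}

\begin{lem}\label{allinvLem}
Every Killing tensor of rank $k\leq3$ is invariant.
\end{lem}

\begin{proof}
The derivations $\partial_t,\partial_s$ are commuting endomorphisms of the finite-dimensional space $\cK_k\otimes\bbC$. On $m=1$ a joint eigenvector reads $e^{\alpha t+\beta s}C(z,H)$, with $C'+(\alpha+\beta s')C=0$. Except for isolated values of $a$, the analytic function $C(\cdot,H_a)$ is nonzero. The lowest term of its Taylor series at $z_a$ is then an eigenfunction of the linearized flow, whence
$$
\alpha+\beta s'_a+i(n_+\omega_++n_-\omega_-)=0
$$
for some integers $n_\pm$. One pair of integers serves for uncountably many $a$, hence for all $a$, and Lemma \ref{freqLem} gives $\alpha=\beta=0$. So $\partial_t$ and $\partial_s$ are nilpotent.

Suppose that they are not both zero. There is then a $T\in\cK_k$ such that $A=\partial_tT$ and $B=\partial_sT$ are invariant, and not both zero. We have $T=tA+sB+C$, with $C$ independent of $t,s$. On $m=1$, Lemma \ref{invLem} shows that $A$ and $B$ are linear combinations of
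\begin{equation}
1,\quad E,\quad E^2,\quad E^3,\quad H,\quad EH,
\label{six}
\end{equation}
and $T'=0$ becomes $A+(2V-E)B+C'=0$.

Fix $a$, put $H=H_a$, and assume that $B\neq0$ at $z_a$. As $\mu$ varies near $0$, the critical point of $U_H+\mu V$ moves smoothly; call $Y\in\bbR^2$ its velocity at $\mu=0$. The function $\widetilde V=V+Y\cdot\nabla U_H$ is critical at $z_a$. Its Hessian $\Gamma$ there is the $\mu$-derivative of the Hessian of $U_H+\mu V$ at the moving critical point. With $\widetilde C=C+2B\,Y\cdot(p_x,p_r)$ we get
$$
A-EB+2B\widetilde V+\widetilde C'=0.
$$
Expand this identity at $z_a$. Since $E$ and $\widetilde V$ have no linear terms and the linearized vector field is invertible, $\widetilde C$ has no linear term either. The quadratic terms then say that $cE_{(2)}+2B(z_a)\widetilde V_{(2)}$ is the derivative of $-\widetilde C_{(2)}$ along the linearized flow, for some constant $c$. Average over each of the two normal modes, whose unit directions we call $e_\pm$. We find that $\Gamma(e_\pm,e_\pm)/\omega_\pm^2$ is the same for both signs. By first-order perturbation of eigenvalues, the frequency ratio of $U_H+\mu V$ is stationary at $\mu=0$. But
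$$
U_H+\mu V=(1+\mu)\,U_{H/(1+\mu)},
$$
so $a$ is a critical point of $\omega_+/\omega_-$.

Such points are isolated. Hence $B$ vanishes at all the equilibria. By (\ref{equilibria}), the six functions (\ref{six}) restrict to polynomials in $a$ of distinct degrees $0,3,6,9,5,8$, and therefore $B=0$. Now $A=-C'$ vanishes at the equilibria as well, so $A=0$. This is a contradiction.
\end{proof}

Proposition \ref{quarticPro} and the last two lemmas establish the following result.

\begin{thm}\label{PoincareThm}
The four-dimensional Lorentz metric given by (\ref{Siklos}) and (\ref{cubicV}) satisfies $\Ric(\rg^+)=-3\rg^+$, and its geodesic flow is Liouville integrable. Its Killing tensors of rank at most three are polynomials in $m,p_t,H$. The Killing tensor (\ref{quartic}) of rank four is functionally independent of them, and in particular irreducible.
\end{thm}

\begin{rmk}
The Schr\"odinger metric associated with $\rg^+$ in \cite{DL} is $\rg^+-dt^2/r^4$. Its inverse defines the function $H+m^2$, so (\ref{quartic}) is a Killing tensor of that metric too.
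\end{rmk}

\section{General form of the Killing tensors of plane waves}\label{WaveSection}

We turn to the Bargmann structures with quadratic potentials, namely the plane waves
\begin{equation}
\rg=\la dx,dx\ra+2\,dt\,ds+\la A(t)x,x\ra\,dt^2.
\label{wave}
\end{equation}
Here $x\in\bbR^2$, $s\in\bbR$, and $A(t)$ is a symmetric matrix depending smoothly on $t$ in an open interval. The metric is Ricci-flat if and only if $\Tr A=0$.

\subsection{Constants of the motion}

With $p\in\bbR^2$ the momentum conjugate to $x$, we have
$$
H=|p|^2+2mp_t-m^2\la Ax,x\ra.
$$
The geodesic flow is generated by $X_0+mX_1+m^2X_2$, where
\begin{equation}
\begin{aligned}
X_0&=\la p,\partial_x\ra+p_t\partial_s,\\
X_1&=\partial_t-\la Ax,x\ra\partial_s,\\
X_2&=\la Ax,\partial_p\ra+\half\la\dot Ax,x\ra\partial_{p_t}.
\end{aligned}
\label{spray}
\end{equation}
Let $u_1,\dots,u_4$ be a basis of solutions of $\ddot u=Au$. One checks directly that
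\begin{equation}
Q_j=\la u_j,p\ra-m\la\dot u_j,x\ra
\qquad\&\qquad
N=tH-m\la x,p\ra-2m^2s
\label{QN}
\end{equation}
are conserved. The $Q_j$ and $m$ span the familiar Heisenberg algebra of Killing vectors, and $N$ is the rank-two Killing tensor built from the homothety of the wave; see \cite{KT}.

For fixed $t$, the six functions $Q_1,\dots,Q_4,H,N$ are polynomials in
\begin{equation}
p,\qquad mx,\qquad mp_t,\qquad m^2s.
\label{scaled}
\end{equation}
Conversely, the six quantities (\ref{scaled}) are polynomials in $Q_j,H,N$: one solves first for $(p,mx)$, then for $mp_t$, and then for $m^2s$. In particular $m,Q_j,H,N$ are algebraically independent. We put
$$
\cP=\bbR[Q_1,Q_2,Q_3,Q_4,H,N].
$$

\subsection{Division by the mass}

On $m=1$, an element $F\in\cP$ is a polynomial in $(x,p_t,s)$ with coefficients depending on $(t,p)$. Assign the orders $1,1,2$ to $x,p_t,s$ respectively.

\begin{defi}
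The ``order'', $\ord F$, is the least order of a monomial in $(x,p_t,s)$ whose coefficient in $F\vert_{m=1}$ is not identically zero. We denote by $\cI_l\subset\cP$ the ideal of the elements of order at least $l$, so that $\cI_l=\cP$ for $l\leq0$.
\end{defi}

In view of (\ref{scaled}), $\cI_l$ consists, for $l\geq0$, of those $F$ which are divisible by $m^l$ as polynomials in the momenta.

\begin{pro}\label{ReesPro}
The algebra of Killing tensors of the plane wave (\ref{wave}) is
\begin{equation}
\boxed{\;\cK=\bigoplus_{l\in\bbZ}m^{-l}\,\cI_l\;\subset\;\cP[m,m^{-1}].\;}
\label{Rees}
\end{equation}
\end{pro}

\begin{proof}
An element of $m^{-l}\cI_l$ is polynomial in the momenta. It is conserved where $m\neq0$, hence everywhere.

Conversely, let $K\in\cK_k$, and write $K=\sum_jm^jK_j$ with $K_j$ independent of $m$. By (\ref{spray}),
$$
X_0K_j=-X_1K_{j-1}-X_2K_{j-2}.
$$
We claim that each $K_j$ is a polynomial in $(x,s)$, of degree bounded independently of $t$. By induction, the right-hand side is such a polynomial, say of degree at most $n$. All derivatives of $K_j$ of order $n+1$ in $(x,s)$ are then annihilated by $X_0$. For fixed $t$, the operator $X_0$ generates the geodesic flow of Euclidean $\bbR^3$, so these derivatives are polynomials of degree at most $k$ by (K2). This proves the claim.

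Fix $t_0$. By the remarks following (\ref{scaled}), $K$ coincides on $\{t=t_0,\,m\neq0\}$ with a finite sum $\sum_lm^{-l}F_l$, where $F_l\in\cP$. Every geodesic with $m\neq0$ meets $t=t_0$, because $t$ is an affine parameter and the equation for $x$ is linear. Hence $K=\sum_lm^{-l}F_l$ wherever $m\neq0$. A monomial in $(x,p_t,s)$ of order $n$ in $F_l$ appears in this sum with the factor $m^{n-l}$, so that different values of $l$ cannot cancel each other. As $K$ contains no negative power of $m$, we get $F_l\in\cI_l$.
\end{proof}

The order can be read off a smaller set.

\begin{lem}\label{sliceLem}
Choose, for each $t$, a line $D_t$ through the origin of $\bbR^2$. The order of $F\in\cP$ is unchanged if $x$ is restricted to $D_t$.
\end{lem}

\begin{proof}
The operator $X_0$ lowers the order of a monomial by one, while $X_1$ and $X_2$ do not lower it. The part of lowest order of $F\vert_{m=1}$ is therefore annihilated by $X_0$, i.e., it is invariant under $(x,s)\mapsto(x+\lambda p,s+\lambda p_t)$. If this part vanished for $x\in D_t$, it would vanish whenever $p\notin D_t$, hence identically.
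\end{proof}

\section{Complete vacuum spacetimes with a Killing tensor of prescribed rank}\label{RankSection}

\subsection{Vacuum representative of a resonant oscillator}

Let $a<b$ be coprime positive integers, and put $\omega=\sqrt{2/(a^2+b^2)}$. The oscillator with frequencies $a\omega,b\omega$ and time $\varphi$ has the Bargmann metric
$$
\rg_{\rm osc}=dq_1^2+dq_2^2+2\,d\varphi\,d\varsigma-\omega^2(a^2q_1^2+b^2q_2^2)\,d\varphi^2.
$$
On $|\varphi|<\pi/2$, perform Niederer's change of variables \cite{Nie}
$$
t=\tan\varphi,\qquad x=q/\cos\varphi,\qquad s=\varsigma-\half|q|^2\tan\varphi.
$$
The representative $\rg_{a,b}=(1+t^2)\,\rg_{\rm osc}$ of the conformal Bargmann structure becomes
\begin{equation}
\boxed{\;\rg_{a,b}=dx_1^2+dx_2^2+2\,dt\,ds+\frac{b^2-a^2}{b^2+a^2}\;\frac{x_1^2-x_2^2}{(1+t^2)^2}\,dt^2.\;}
\label{pulse}
\end{equation}
This is a Ricci-flat plane wave on all of $\bbR^4$. It is geodesically complete, since the equations for $x$ are linear and $s$ follows by quadrature. Pulses with this profile, and their relation to oscillators, were studied by Andrzejewski and Prencel \cite{AP}.

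The function $u=\sqrt{1+t^2}\,e^{i\alpha\varphi}$ solves $\ddot u=(1-\alpha^2)(1+t^2)^{-2}u$. With $\alpha_1=a\omega$ and $\alpha_2=b\omega$, we may thus take for the $Q_j$ the real and imaginary parts of
$$
Z_j=\sqrt{1+t^2}\;e^{i\alpha_j\varphi}\Big(p_j-m\,\frac{t+i\alpha_j}{1+t^2}\,x_j\Big),\qquad j=1,2.
$$
Introduce the following elements of $\cP$:
$$
F=\im\big(Z_1^{\,b}\,\overline Z_2^{\,a}\big)
\qquad\&\qquad
G=H^2+N^2-H\left(|Z_1|^2+|Z_2|^2\right).
$$
The first one is the Jauch-Hill integral \cite{JH} of the oscillator.

\begin{lem}\label{idealLem}
If $\omega$ is irrational, the ideal $\cI_1$ is generated by $F$ and $G$.
\end{lem}

\begin{proof}
The ideal $\cI_1$ consists of the polynomials that vanish on $m=0$. There, with $\rho_j=\sqrt{1+t^2}\,p_j$ and $\theta=\omega\varphi$, we have
$$
Z_1=\rho_1e^{ia\theta},\quad Z_2=\rho_2e^{ib\theta},\quad H=|\rho|^2\cos^2\varphi,\quad N=|\rho|^2\sin\varphi\cos\varphi.
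$$
Thus $F,G\in\cI_1$. As $\omega$ is irrational, the functions $e^{i(j\omega+2n)\varphi}$, with $j,n\in\bbZ$, are linearly independent. An element of $\cI_1$ therefore vanishes under the above substitution for \textit{independent} values of $\theta$ and $\varphi$.

Modulo $G$, which is monic in $N$, such an element reads $F_0+NF_1$, with $F_0,F_1$ polynomials in the $Q_j$ and $H$. Changing $\varphi$ into $-\varphi$, and then letting $\varphi$ vary, we see that the coefficients of all powers of $H$ in $F_0$ and $F_1$ vanish on the set of points $(\rho_1e^{ia\theta},\rho_2e^{ib\theta})$. This set has dimension three and lies in $F=0$. The binomial $2iF=Z_1^b\overline Z_2^a-\overline Z_1^bZ_2^a$ is irreducible over $\bbC$, because $a,b$ are coprime. Hence the set is Zariski dense in $F=0$, and all these coefficients are multiples of $F$.
\end{proof}

\subsection{The Killing tensors of the pulse}

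\begin{thm}\label{rankThm}
Suppose that $\omega$ is irrational and $a+b\geq4$. The algebra of Killing tensors of the complete vacuum spacetime $(\bbR^4,\rg_{a,b})$ is generated by $m,Q_1,\dots,Q_4,H,N$, by $J=G/m$, and by
\begin{equation}
\boxed{\;K=\frac1m\,\im\big(Z_1^{\,b}\,\overline Z_2^{\,a}\big).\;}
\label{Kab}
\end{equation}
The Killing tensor $K$, of rank $a+b-1$, is irreducible. Every rank $k\geq3$ is obtained for a suitable choice of $a,b$.
\end{thm}

\begin{proof}
On $m=0$, both $K$ and $J$ are linear forms in $(x,p_t)$, with coefficients depending on $(t,p)$. We find
$$
K\big\vert_{m=0}=ab\,\omega\,(1+t^2)^{\frac{a+b}{2}-1}\,p_1^{b-1}p_2^{a-1}\,(x_2p_1-x_1p_2),
$$
while the coefficient of $p_t$ in $J\vert_{m=0}$ is $2(1+t^2)|p|^2$. The two forms are thus linearly independent when $p_1p_2\neq0$.

Let us deduce that $\cI_l=(F,G)^l$ for all $l\geq1$. For $l=1$ this is Lemma \ref{idealLem}. Assume it for $l$, and write an element of $\cI_{l+1}$ as $\sum_jC_jF^jG^{l-j}$ with $C_j\in\cP$. Dividing by $m^l$ gives $\sum_jC_jK^jJ^{l-j}=0$ on $m=0$. There the $C_j$ depend on $(t,p)$ only, so they vanish. Hence $C_j\in(F,G)$, which completes the induction. The list of generators now follows from Proposition \ref{ReesPro}.

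If $K$ were reducible, it would be a polynomial in the other generators. Consider the endomorphism of $\cP[m,m^{-1}]$ which sends $H$ and $N$ to zero and fixes $m$ and the $Q_j$. It kills $J$, so it maps the other generators into $\bbR[m,Q_1,\dots,Q_4]$. It fixes $K=F/m$, which does not belong to that ring. So $K$ is irreducible.

It remains to choose $a+b=k+1$ in such a way that $(a^2+b^2)/2$ is not the square of a rational number. For $k$ even, take $(a,b)=(1,k)$, for which $a^2+b^2$ is odd. For $k=2j-1$, take $(j-1,j+1)$ if $j$ is even, and $(j-2,j+2)$ if $j$ is odd. These pairs are coprime, and $(a^2+b^2)/2$ equals $j^2+1$ or $j^2+4$, which is not a square.
\end{proof}

\section{A homogeneous vacuum spacetime with infinitely many hidden symmetries}\label{HomSection}

Formula (\ref{Rees}) presents $\cK$ as the Rees algebra of a filtration by orders of vanishing. Algebras of this kind are a classical source of counterexamples to Hilbert's fourteenth problem \cite{Nag,Rob}. The strategy below is inspired by the examples that Goto, Nishida and Watanabe \cite{GNW} attached to monomial space curves, and by their treatment by Gonz\'alez and Karu \cite{GK}. Our filtration differs from theirs because $s$ has order two, and we will not need their results.

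\subsection{A special circularly polarized wave}

Identify $\bbR^2$ with $\bbC$. The metric (\ref{Lukash}) is the plane wave (\ref{wave}) with the trace-free profile
\begin{equation}
\boxed{\;A(t)x=\kappa\,t^{-2+2i\nu}\,\overline x,\qquad\nu=\frac{\sqrt{91}}{24},\qquad\kappa=\frac{5\sqrt{133}}{144}.\;}
\label{profile}
\end{equation}
It belongs to the family of homogeneous waves named after Lukash; see \cite{BO,EZGH}. For $\lambda\in\bbR$, the function $u=t^{\frac12+\lambda+i\nu}v$ solves $\ddot u=Au$ if and only if
$$
\mu_\lambda v=\kappa\,\overline v,\qquad\mu_\lambda=(\lambda+i\nu)^2-\tfrac14.
$$
This equation has a real line of solutions $v$ when $|\mu_\lambda|=\kappa$. The constants in (\ref{profile}) are chosen so that this happens for
$$
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=\tfrac1{24}\,(9,\,5,\,-5,\,-9).
$$
Indeed, $576\mu_\lambda$ then takes the values $-154\pm18i\sqrt{91}$ and $-210\pm10i\sqrt{91}$, of squared modulus $53200=(576\kappa)^2$. We obtain a basis of solutions $u_j=t^{\frac12+\lambda_j+i\nu}v_j$, which we use in (\ref{QN}).

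The four numbers $\mu_{\lambda_j}$ are distinct, so no two of the $v_j$ are collinear over $\bbR$. We may therefore scale $v_2,v_3,v_4$ in such a way that
\begin{equation}
v_3=v_2+c_3v_1,\qquad v_4=v_2+c_4v_1,\qquad|P|^2=\la v_2,P\ra^2\,q\!\left(\frac{\la v_1,P\ra}{\la v_2,P\ra}\right)
\label{normal}
\end{equation}
for $P\in\bbR^2$, where $c_3\neq c_4$ and $q$ is a quadratic polynomial with $q(0)=1$.

\subsection{An algebraic expression for the order}

For $F\in\cP$, let $F^\flat$ be the element of
$$
\cB=\bbR[Q_1,Q_3,Q_4,N,H]
$$
obtained by setting $Q_2=1$. Introduce indeterminates $\varepsilon,\tau,h,e,\sigma$, of respective orders $0,0,1,1,2$, and put $w=\varepsilon\tau^2$. Given $\gamma\neq0$, define a homomorphism $\Phi:\cB\to\bbR[\varepsilon,\tau,h,e,\sigma]$ by
\begin{equation}
\begin{aligned}
\Phi(Q_1)&=\varepsilon,\\
\Phi(Q_3)&=\tau^5(1+c_3w),\\
\Phi(Q_4)&=\tau^7(1+c_4w+h),\\
\Phi(N)&=\tau^5(q(w)+e),\\
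\Phi(H)&=\tau^{17}(q(w)+e+\gamma^{-1}wh+\sigma).
\end{aligned}
\label{Phi}
\end{equation}

\begin{lem}\label{PhiLem}
For a suitable $\gamma\neq0$, we have $\ord\Phi(F^\flat)\geq\ord F$ for all $F\in\cP$, with equality if $F$ is homogeneous in the momenta.
\end{lem}

\begin{proof}
Set $m=1$, $\widehat x=t^{-\frac12-i\nu}x$ and $\widehat p=t^{\frac12-i\nu}p$. Then
$$
Q_j=t^{\lambda_j}\big(\la v_j,\widehat p\,\ra-\la\dot u_j(1),\widehat x\ra\big),
$$
$$
tH=|\widehat p\,|^2+2tp_t-\kappa\re(\widehat x^2),\qquad tH-N=\la\widehat x,\widehat p\,\ra+2s.
$$
By Lemma \ref{sliceLem} we may restrict ourselves to $\widehat x=\eta v_1$, with $\eta\in\bbR$. Writing $\widehat p=P+\eta\,\dot u_1(1)$, we get
$$
Q_j=t^{\lambda_j}\big(\la v_j,P\ra+\gamma_j\eta\big),\qquad\gamma_j=\la u_j,\dot u_1\ra-\la\dot u_j,u_1\ra.
$$
The Wronskian $\gamma_j$ is constant, and it is also a multiple of $t^{\lambda_j+\lambda_1}$. So $\gamma_1=\gamma_2=\gamma_3=0$. Since the Wronskian form is non-degenerate, $\gamma=\gamma_4\neq0$.

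Now put
$$
e_0=N-|P|^2,\qquad\sigma_0=tH-N-\eta\la v_1,P\ra.
$$
Then $\sigma_0-2s$ is a constant multiple of $\eta^2$, and $e_0-2tp_t+2s$ is a polynomial in $(P,\eta)$ divisible by $\eta$. For fixed $t$, the passage from $(p,\eta,p_t,s)$ to $(P,\eta,e_0,\sigma_0)$ is thus polynomial, with polynomial inverse. If the new variables are given the orders $0,1,1,2$, neither this substitution nor its inverse lowers the order. The order of $F$ can hence be computed in the new variables.

Finally restrict to $Q_2=1$, i.e., to the affine line $\la v_2,P\ra=t^{-5/24}$. This cannot lower the order. It does not raise it if $F$ is homogeneous in the momenta, since the coefficient of each monomial in $(\eta,e_0,\sigma_0)$ is then homogeneous in $P$. On this line put
$$
\tau=t^{-1/12},\quad\varepsilon=Q_1,\quad h=\gamma\,t^{5/24}\eta,\quad e=t^{5/12}e_0,\quad\sigma=t^{5/12}\sigma_0.
$$
Then $\la v_1,P\ra/\la v_2,P\ra=\varepsilon\tau^2$, and (\ref{normal}) turns $Q_1,Q_3,Q_4,N,H$ into the right-hand sides of (\ref{Phi}).
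\end{proof}

Besides the order, we will use a \textit{weight}. We give $Q_1,Q_3,Q_4,N,H$ the weights $-2,5,7,5,17$, and $\varepsilon,\tau,h,e,\sigma$ the weights $-2,1,0,0,0$. The homomorphism $\Phi$ preserves weights. A subscript $d$ will denote the homogeneous part of weight $d$.

Our tool for testing finite generation is the homomorphism
$$
\pi:\cP[m,m^{-1}]\to\bbR[Q_3,Q_4,m,m^{-1}]
$$
which fixes $Q_3,Q_4,m$ and is otherwise given by
\begin{equation}
\boxed{\;\pi(Q_1)=0,\qquad\pi(Q_2)=1,\qquad\pi(N)=Q_3,\qquad\pi(H)=Q_3^2Q_4.\;}
\label{pi}
\end{equation}

\subsection{A strict inequality}

\begin{pro}\label{strictPro}
Let $K\in\cK$. If the monomial $Q_3^{\,i}Q_4^{\,j}\,m^{-l}$ occurs in $\pi(K)$, with $l>0$, then
$$
5i+7j>\frac{35}{2}\,l.
$$
\end{pro}

\begin{proof}
By Proposition \ref{ReesPro}, we may assume that $K=m^{-l}F$ with $F\in\cI_l$. Let $d$ be the weight of $Q_3^{\,i}Q_4^{\,j}$. Set $Q_1=0$ and $N=Q_3$ in $F^\flat$, and let
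$$
G=\sum_{5\alpha+7\beta+17\delta=d}C_{\alpha\beta\delta}\;Q_3^{\,\alpha}Q_4^{\,\beta}H^\delta
$$
be the part of weight $d$ of the result. By assumption $\pi(G)\neq0$. Put $f(y,z)=\sum C_{\alpha\beta\delta}\,y^\beta z^\delta$. Setting $\varepsilon=e=0$ in (\ref{Phi}) and using Lemma \ref{PhiLem}, we see that $f(1+h,1+\sigma)$ has order at least $l$. Its derivative in $h$ has order at least $l-1$. A monomial in $(h,\sigma)$ has degree at least half its order. Hence the polynomials
$$
f_0(z)=\sum C_{\alpha\beta\delta}\,z^{\beta+\delta}
\qquad\&\qquad
f_1(z)=\sum\beta\,C_{\alpha\beta\delta}\,z^{\beta+\delta},
$$
which are the restrictions of $f$ and $y\,\partial_yf$ to $y=z$, vanish at $z=1$ with multiplicities at least $l/2$ and $(l-1)/2$. Moreover $f_0\neq0$, since $\pi(G)\neq0$.

We have $5(\alpha+2\delta)+7(\beta+\delta)=d$. The exponents $\beta+\delta$ thus lie between $0$ and $d/7$, in a single class modulo $5$. So $f_0$ is a power of $z$ times a polynomial in $z^5$ of degree at most $d/35$. Its multiplicity at $z=1$ is then at most $d/35$, which gives $d\geq35l/2$.

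Suppose that equality holds. The multiplicity is then $n=l/2=d/35$, a positive integer. Both $f_0$ and $f_1$ are polynomials in $z^5$ of degree at most $n$. The multiplicity of $f_1$ is at least $n-\half$, hence at least $n$. It follows that
$$
f_0=C_0(z^5-1)^n,\qquad f_1=C_1(z^5-1)^n,\qquad C_0\neq0.
$$
The constant term of $f_1$ vanishes, so $C_1=0$. On the other hand, the only monomial of weight $d$ with $\beta+\delta=5n$ is $Q_4^{5n}$, so $C_1=5nC_0$. This is a contradiction.
\end{proof}

\subsection{An infinite sequence of Killing tensors}

We now show that the constant $35/2$ cannot be improved.

\begin{pro}\label{seqPro}
For every $n\geq1$ there is a Killing tensor $K_n$ such that
\begin{equation}
\boxed{\;\pi(K_n)=\frac{(Q_4^5-Q_3^7)^n}{m^{2n-1}}.\;}
\label{Kn}
\end{equation}
\end{pro}

\begin{proof}
Put $l=2n-1$. Let $\cJ$ be the quotient of $\bbR[h,e,\sigma]$ by the ideal of the elements of order at least $l$, and let $\cM=\cJ[\varepsilon,\tau]$. From now on we regard $\Phi$ as a map from $\cB$ to $\cM$.

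It suffices to find $F\in\ker\Phi$ with $\pi(F)=(Q_4^5-Q_3^7)^n$. Indeed, multiplying the monomials of $F$ by suitable powers of $Q_2$ produces an $\widetilde F\in\cP$, homogeneous in the momenta, with $\widetilde F^\flat=F$. Then $\widetilde F\in\cI_l$ by Lemma \ref{PhiLem}, and $K_n=m^{-l}\widetilde F$ is a Killing tensor by Proposition \ref{ReesPro}.

\medskip
\textit{Step 1: interpolation at $\varepsilon=0$.}
Let $\cB^0=\bbR[Q_3,Q_4,N,H]$, and let $\Phi^0:\cB^0\to\cJ[\tau]$ be obtained from $\Phi$ by setting $\varepsilon=0$. With $\chi=e+\sigma-h$, we have
$$
\Phi^0(N-Q_3)=\tau^5e,\qquad\Phi^0(H-Q_3^2Q_4)=\tau^{17}\chi.
$$
Let $\fn\subset\cB^0$ be the ideal generated by $N-Q_3$ and $H-Q_3^2Q_4$; it is annihilated by $\pi$. We claim that
\begin{equation}
\Phi^0\big((\fn^k)_d\big)=\tau^d\,(e,\chi)^k\cJ\qquad\text{for all }k\geq0\text{ and }d\geq35n.
\label{interp}
\end{equation}
The inclusion of the left-hand side in the right-hand side is clear, and both vanish for $k\geq l$. We proceed by descending induction on $k$.

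Replacing $h$ by $\chi$, of order one, preserves orders. The monomials $e^i\chi^j\sigma^r$ with $i+j+2r<l$ thus form a basis of $\cJ$. For $i+j=k<l$, this condition means that $0\leq r<n_k$, where $n_k=n-\lceil k/2\rceil$. Fix such a pair $(i,j)$. Since
$$
d-5i-17j\;\geq\;35n-17k\;\geq\;35n_k,
$$
there are at least $n_k$ monomials $Q_3^{\,\alpha}Q_4^{\,\beta}$ of weight $d-5i-17j$, and their exponents $\beta$ are distinct. Modulo $(e,\chi)^{k+1}$ we have
$$
\Phi^0\big((N-Q_3)^i(H-Q_3^2Q_4)^j\,Q_3^{\,\alpha}Q_4^{\,\beta}\big)\equiv\tau^de^i\chi^j(1+\sigma)^\beta.
$$
By Vandermonde's determinant, any $n_k$ distinct powers of $1+\sigma$ span $\bbR[\sigma]/(\sigma^{n_k})$. This proves (\ref{interp}).

The polynomial $(Q_4^5-Q_3^7)^n$ has weight $35n$, and its image under $\Phi^0$ is $\tau^{35n}((1+h)^5-1)^n$. This image belongs to $\tau^{35n}(e,\chi)\cJ$, because $h\equiv\sigma$ modulo $(e,\chi)$ and $\sigma^n=0$ in $\cJ$. By (\ref{interp}) with $k=1$, we can subtract an element of $\fn$ and obtain $G\in\cB^0_{35n}$ such that
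\begin{equation}
\Phi^0(G)=0\qquad\&\qquad\pi(G)=(Q_4^5-Q_3^7)^n.
\label{G0}
\end{equation}

\medskip
\textit{Step 2: $\cM$ is a finitely generated $\cB$-module via $\Phi$.}
The elements $h,e,\sigma$ are nilpotent in $\cM$, and $\varepsilon=\Phi(Q_1)$. Equations (\ref{Phi}) give
$$
(c_4-c_3)\,\tau^7-c_4\,\Phi(Q_3)\,\tau^2+c_3\,\Phi(Q_4)=c_3\,\tau^7h.
$$
The right-hand side is nilpotent and $c_4\neq c_3$, so $\tau$ is integral over $\Phi(\cB)$. Thus $\cM$ is generated as an algebra by finitely many integral elements, as required.

\medskip
\textit{Step 3: extension to all $\varepsilon$.}
Let $\cC=\cM/\Phi(\cB)$, a finitely generated graded $\cB$-module. By (\ref{interp}) with $k=0$,
$$
\cM_d=\Phi(\cB_d)+\varepsilon\,\cM_{d+2}\qquad\text{for all }d\geq35n.
$$
Hence $\cC_d=Q_1\cC_{d+2}$ for these $d$, and by iteration $\cC_d\subset\bigcap_jQ_1^j\,\cC$. By Krull's intersection theorem, each element of this intersection is annihilated by $1-Q_1B$ for some $B\in\cB$.

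According to (\ref{G0}), $\Phi(G)=\varepsilon Y$ with $Y\in\cM_{35n+2}$. There are thus $B,B'\in\cB$ such that $\Phi(1-Q_1B)\,Y=\Phi(B')$. The polynomial
$$
F=(1-Q_1B)\,G-Q_1B'
$$
satisfies $\Phi(F)=0$ and $\pi(F)=\pi(G)$, which ends the proof.
\end{proof}

\subsection{Main result: failure of finite generation}

\begin{thm}\label{mainThm}
The algebra of Killing tensors of the four-dimensional Ricci-flat Lorentz metric (\ref{Lukash}), with $\nu=\sqrt{91}/24$ and $\kappa=5\sqrt{133}/144$, is not finitely generated. This metric admits irreducible Killing tensors of infinitely many different ranks.
\end{thm}

\begin{proof}
Suppose that $\cK$ has a finite set of generators. Only finitely many monomials $Q_3^{\,i}Q_4^{\,j}m^{-l}$ occur in their images under $\pi$. By Proposition \ref{strictPro}, there is a number $\varrho>35/2$ such that all of them satisfy
$$
5i+7j\geq\varrho\,l,
$$
the inequality being obvious for $l\leq0$. This property is inherited by products, so it holds for every monomial occurring in $\pi(\cK)$. Applied to (\ref{Kn}), it gives $35n\geq\varrho\,(2n-1)$ for all $n$, which is false for $n$ large.

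If the ranks of the irreducible Killing tensors were bounded by some $k\geq2$, then $\cK$ would be generated by $\cK_1\oplus\dots\oplus\cK_k$. This space is finite-dimensional by (K1), contrary to what we have just proved.
\end{proof}

\begin{cor}
In every dimension $D\geq4$, there is a Ricci-flat Lorentz metric whose algebra of Killing tensors is not finitely generated. For each $k\geq3$, there is also a geodesically complete Ricci-flat Lorentz metric on $\bbR^D$ with an irreducible Killing tensor of rank $k$.
\end{cor}

\begin{proof}
Let $M$ be one of the spacetimes of Theorems \ref{mainThm} and \ref{rankThm}, and form its product with Euclidean $\bbR^{D-4}$. Setting the extra coordinates and momenta to zero defines a graded homomorphism $\cK(M\times\bbR^{D-4})\to\cK(M)$, which is a left inverse of the natural inclusion. It maps generating sets to generating sets, and reducible tensors to reducible tensors.
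\end{proof}

\section{Conclusion}\label{ConclusionSection}

The vacuum Einstein equations put no bound on the rank of a hidden symmetry, even in dimension four and Lorentz signature. Each rank $k\geq3$ is realized by the Ricci-flat representative of the conformal Bargmann structure of a resonant oscillator. No bound exists even for a fixed spacetime, as the homogeneous wave (\ref{Lukash}) shows. In both cases the new tensors come from the special r\^ole of the mass: an algebraic relation between constants of the motion that holds at $m=0$ can be divided by $m$.

The Poincar\'e metric of Section \ref{PoincareSection} behaves differently. Its quartic Killing tensor is an independent constant of the motion, which completes the integration of the geodesics just as Carter's constant does for the Kerr metric.

Several questions remain. We have not found a four-dimensional \textit{Ricci-flat} spacetime with a higher-rank Killing tensor that is functionally independent of those of lower rank; by Proposition \ref{ReesPro}, it could not be a plane wave. We have no example with a positive cosmological constant, and our constructions say nothing about asymptotically flat spacetimes. Lastly, the proof of Theorem \ref{mainThm} does not locate the ranks at which new generators appear. It would be of interest to compute them, and to determine all the parameters $(\kappa,\nu)$ for which finite generation fails.

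\end{document}
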